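\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm,geometry}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\F}{\mathcal F_n}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Sharp concentration of convex Lipschitz functions for every product measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary product probability measure on $\R^n$, we determine up to universal constants the largest probability with which a convex $1$-Lipschitz function deviates from its median by $t$. Nothing is assumed about the marginals. The answer is an explicit expression in the marginals, and it is attained, up to constants, by the distance to an orthant. For $K$-subgaussian components we also find the optimal constant in the inequality of Huang and Tikhomirov: when $K\sqrt{\log n}\ll t\ll K\sqrt n$, the worst-case probability of each tail is
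$$\exp\bigg(-(1+o(1))\frac{t^2}{2K^2\log(K^2n/t^2)}\bigg).$$
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_1,\dots,X_n)$ have distribution $\mu=\mu_1\times\dots\times\mu_n$, and let $\F$ be the class of convex functions on $\R^n$ which are $1$-Lipschitz for the Euclidean metric. A basic problem in concentration of measure is to find the size of
\begin{equation}\label{alpha}
\alpha(t):=\sup_{f\in\F}\max\big(\Prob\{f(X)-\Med f(X)\ge t\},\ \Prob\{f(X)-\Med f(X)\le -t\}\big),\quad t>0.
\end{equation}
Here $\Med$ is the smallest median; our upper bounds hold for any other median as well.

Talagrand \cite{Tal} proved that $\alpha(t)\le 2\exp(-ct^2/d^2)$ when each $X_i$ lies in an interval of length $d$. The measures admitting dimension-free bounds are by now understood. Bobkov and G\"otze \cite{BG} characterized the convex Poincar\'e inequality on the line. Gozlan, Roberto, Samson, Shu and Tetali \cite{GRSST} (see also \cite{GRST}) characterized the weak transport inequalities behind dimension-free convex concentration. These criteria forbid large gaps in the distribution, and they fail for many subgaussian laws.

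Without such regularity, the dimension enters. Klochkov and Zhivotovskiy \cite{KZ}, Sambale \cite{Sambale}, and Adamczak and Kutek \cite{AK} bounded $\alpha(t)$ through Orlicz norms of $\max_i|X_i|$. Call a variable $\xi$ \emph{$K$-subgaussian} if $\Exp\exp(\xi^2/K^2)\le2$. For such components, Huang and Tikhomirov \cite[Theorem~1.3]{HT} proved
\begin{equation}\label{HT}
\alpha(t)\le\exp\bigg(-\frac{c\,t^2}{K^2\log(2+K^2n/t^2)}\bigg),\quad t>0,
\end{equation}
and showed that, for the class as a whole, only the constant $c$ can be improved. Hu \cite{Hu} recently obtained the same scale by a coupling argument and extended it to symmetric random tensors.

Two questions remain: what is the right constant in \eqref{HT}, and what is $\alpha(t)$ for a \emph{given} measure? We begin with the first, which is the simpler one.

\begin{theor}\label{th:sub}
Let $X_i$ be $K_i$-subgaussian, $i\le n$, and put $K:=\max_iK_i$. Let $p>0$ and $L\ge0$ satisfy $\sum_i\exp(-L^2/K_i^2)\le p$. Then for every $f\in\F$,
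$$\Prob\big\{|f(X)-\Exp f(X)|>\sqrt{2p}\,L+8K\sqrt p\big\}\le5e^{-p}.$$
In particular, one can always take $L=K\sqrt{\log\max(1,n/p)}$.
\end{theor}

This recovers \eqref{HT}, and its leading term is exact.

\begin{prop}\label{prop:sub}
Let $a_n^+(t)$ and $a_n^-(t)$ be the suprema of the two probabilities in \eqref{alpha} over all $f\in\F$ and all $X$ with independent $K$-subgaussian components. If $n\to\infty$, $t/(K\sqrt{\log n})\to\infty$ and $t/(K\sqrt n)\to0$, then
$$a_n^\pm(t)=\exp\bigg(-(1+o(1))\frac{t^2}{2K^2\log(K^2n/t^2)}\bigg).$$
\end{prop}

\medskip

We turn to the second question, and drop all assumptions on the marginals. Let $\mathcal H_i$ consist of $\R$ and all closed half-lines $H$ with $\mu_i(H)\ge1/2$. An \emph{orthant} is a set $B=H_1\times\dots\times H_n$ with $H_i\in\mathcal H_i$. The function $\dist(\cdot,B)$ belongs to $\F$, and we put
$$\beta(t):=\sup_B\Prob\big\{\dist(X,B)-\Med\dist(X,B)\ge t\big\},$$
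the supremum being over all orthants.

Our formula has two terms. The first accounts for one large coordinate:
$$J(t):=\sup\Big\{\sum_{i=1}^n\Prob\{\dist(X_i,H_i)\ge t\}:\ H_i\in\mathcal H_i,\ \sum_{i=1}^n\mu_i(\R\setminus H_i)\le\frac12\Big\}.$$
The second accounts for many moderate ones. For $p\ge0$ let
\begin{align*}
\Lambda_i(p,t)&:=\sup_{H\in\mathcal H_i}\log\Big[\mu_i(H)\,\Exp\exp\Big(p\min\big(1,\dist(X_i,H)^2/t^2\big)\Big)\Big],\\
R(t)&:=\sup\Big\{p\ge0:\ \sum_{i=1}^n\Lambda_i(p,t)\le p\Big\}\in[0,\infty].
\end{align*}
The definition of $R$ is in the spirit of Lata{\l}a's formula \cite{Lat} for moments of sums. Set
$$\Gamma(t):=\max\big(J(t),e^{-R(t)}\big),$$
which is a non-increasing function of $t$. The following is our main result.

\begin{theor}\label{th:main}
There is a universal constant $C$ such that for every $n\ge1$, every product probability measure on $\R^n$, and every $t>0$,
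$$C^{-1}\,\Gamma(Ct)\le\beta(t)\le\alpha(t)\le C\,\Gamma(t/C).$$
\end{theor}

Thus distances to orthants are extremal among all convex Lipschitz functions, up to universal constants. No power of the probability is lost, so the theorem is sharp for heavy tails too. Being two-sided, it contains each of the bounds on $\alpha$ quoted above, up to constants. For identically distributed components it is a one-dimensional formula: $R(t)=\sup\{p:n\Lambda_1(p,t)\le p\}$, and
\begin{equation}\label{Jiid}
J(t)\asymp\sup_{H\in\mathcal H_1}\frac{\Prob\{\dist(X_1,H)\ge t\}}{\mu_1(\R\setminus H)+1/n}.
\end{equation}
The symbol $\asymp$ denotes equivalence up to universal factors. The proof also gives all moments.

\begin{cor}\label{cor}
For every product measure and every $p\ge1$,
$$\sup_{f\in\F}\|f(X)-\Med f(X)\|_{L_p}\asymp\Delta_p:=\sup\big\{\|\dist(X,B)\|_{L_p}:\ B\text{ an orthant},\ \mu(B)\ge e^{-p}\big\}.$$
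If the components are identically distributed, then
\begin{equation}\label{var}
\sup_{f\in\F}\Var f(X)\asymp\sup_{H\in\mathcal H_1}\frac{\Exp\dist(X_1,H)^2}{\mu_1(\R\setminus H)+1/n}.
\end{equation}
\end{cor}

Formula \eqref{var} can be viewed as a finite-dimensional form of the criterion in \cite{BG}. As an example, let $X_1$ be supported on the perfect squares, with $\Prob\{X_1\ge k^2\}=e^{-k^4}$ for $k\ge0$. This law is subgaussian. For $n\ge2$, the bound \eqref{HT} and the bounds through $\max_i|X_i|$ give $\Var f(X)=O(\log n)$. Taking $H=(-\infty,(k-1)^2]$, which are the worst half-lines in \eqref{var}, we see that the true order is
$$\sup_{k\ge1}k^2\min(1,ne^{-k^4})\asymp\sqrt{\log n}.$$

\begin{rem}
Theorem~\ref{th:main} determines both \eqref{alpha} and the worst upper tail. We do not determine the lower tail by itself, which can be much smaller. For instance, let the $X_i$ be Bernoulli with parameter $n^{-2}$, $n\ge3$. Then $\beta(1)\ge1/(2n)$. However, $\Med f(X)=f(0)$ and $f(x)\ge f(0)+\langle u,x\rangle$ for some $\|u\|_2\le1$, so every lower tail is at most $(1+t^{-2})n^{-2}$.
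\end{rem}

Truncation is the standard tool in this subject \cite{KZ,Sambale,HT,AK}. The new point in Theorem~\ref{th:main} is where to truncate. We cut each marginal at the first place where it violates a no-gap condition. The truncated vector then satisfies the dimension-free inequality of \cite{GRSST}, and the error is controlled by the distances to two orthants. If the cuts remove too much mass, some orthant already witnesses a large deviation.

\medskip

Section~\ref{s:sub} treats subgaussian components. The lower bound in Theorem~\ref{th:main} is proved in Section~\ref{s:low}. The upper bound and Corollary~\ref{cor} are proved in Section~\ref{s:up}.

\section{Proof of Theorem~\ref{th:sub} and Proposition~\ref{prop:sub}}\label{s:sub}

We use Samson's form of Talagrand's inequality (\cite{Samson}; see also \cite[Theorem~3.24]{W}). If $\xi$ has independent components, each lying in an interval of length $d$, and $g$ is convex and $\lambda$-Lipschitz, then
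\begin{equation}\label{samson}
\Prob\big\{|g(\xi)-\Exp g(\xi)|>\lambda d\sqrt{2p}\big\}\le2e^{-p},\quad p>0.
\end{equation}
Applying this directly after truncation to $[-L,L]$ would lose a factor of $2$. We avoid the loss by conditioning on the half of the distribution in which each coordinate falls.

\begin{proof}[Proof of Theorem~\ref{th:sub}]
Assume $K=1$, so that $\Exp X_i^2\le1$. Let $Y_i$ be the point of $[-L,L]$ nearest to $X_i$. When $|X_i|>L$ we have $(X_i-Y_i)^2\le X_i^2-L^2$. Hence
$$\Exp e^{(X_i-Y_i)^2}\le\Exp e^{(X_i-Y_i)^2/K_i^2}\le1+2e^{-L^2/K_i^2},$$
and so $\Exp\exp(\|X-Y\|_2^2)\le e^{2p}$. By the inequalities of Markov and Jensen,
\begin{equation}\label{rest}
\Prob\{\|X-Y\|_2>\sqrt{3p}\}\le e^{-p},\qquad\Exp\|X-Y\|_2\le\sqrt{2p}.
\end{equation}

Let $q_i$ be the quantile function of $Y_i$. Take independent variables $\omega_i$ uniform on $(0,1)$ and $\delta_i$ uniform on $\{0,1\}$, and put
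$$Y_i^-:=q_i(\omega_i/2),\qquad Y_i^+:=q_i((1+\omega_i)/2),\qquad Y_i(z):=Y_i^-+z_i(Y_i^+-Y_i^-),\quad z\in\R^n.$$
Then $Y(\delta)$ is distributed as $Y$. Since $|q_i(1/2)|\le\sqrt2$, each of $Y_i^\pm$ lies in an interval of length at most $L+\sqrt2$. Let $F(z):=\Exp f(Y(z))$. Applying \eqref{samson} conditionally on $\delta$, we get
$$\Prob\big\{|f(Y(\delta))-F(\delta)|>\sqrt{2p}\,(L+\sqrt2)\big\}\le2e^{-p}.$$
The function $F$ is convex. It is also $2$-Lipschitz, because $\Exp(Y_i^+-Y_i^-)^2\le4\Exp Y_i^2\le4$. A second application of \eqref{samson} gives
$$\Prob\big\{|F(\delta)-\Exp f(Y)|>2\sqrt{2p}\big\}\le2e^{-p}.$$
Combine these two bounds with \eqref{rest}, and note that $2+3\sqrt2+\sqrt3<8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
Assume $K=1$, fix $\varepsilon\in(0,1)$, and put $\ell:=\log(n/t^2)$. Then $\ell\to\infty$ and $t^2/\ell\to\infty$.

Theorem~\ref{th:sub} with $p=3$ gives $|\Med f(X)-\Exp f(X)|=O(\sqrt{\log n})=o(t)$. Now take $p:=(1-\varepsilon)t^2/(2\ell)$. Since $\log(n/p)\sim\ell$, the threshold in the theorem is $(\sqrt{1-\varepsilon}+o(1))t$. Thus $a_n^\pm(t)\le5e^{-p}$ for large $n$.

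For the converse we use two-point distributions, as in \cite{HT}, but a different test function. Let $X_i=\sqrt\ell$ with probability $t^2/n=e^{-\ell}$, and $X_i=0$ otherwise. These variables are $1$-subgaussian. The number $N$ of non-zero coordinates has mean $t^2$ and variance $(1+o(1))t^2$. Put
$$d:=(1+\varepsilon)t^2/\sqrt\ell,\qquad k:=\lceil t^2+d\rceil,\qquad f(x):=k^{-1/2}\max_{|S|=k}\sum_{i\in S}x_i.$$
Then $f\in\F$ and $f(X)=\sqrt{\ell/k}\,\min(N,k)$. We have $d/t\to\infty$, $d/t^2\to0$, and $\Med N=t^2+O(t)$. Therefore, for large $n$, each of the events $\{\pm(N-t^2)\ge d\}$ implies the corresponding inequality
$$\pm(f(X)-\Med f(X))\ge(1+\varepsilon-o(1))\,t\ge t.$$
Kolmogorov's lower bound \cite[Lemma~8.1]{LT} says that a sum of independent centered variables bounded by $1$, with variance $\sigma^2$, exceeds $d$ with probability at least $\exp(-(1+o(1))d^2/(2\sigma^2))$, provided $d/\sigma\to\infty$ and $d/\sigma^2\to0$. So both events have probability at least $\exp(-(1+\varepsilon+o(1))^2t^2/(2\ell))$. Let $\varepsilon\to0$.
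\end{proof}

\begin{rem}
For $t/(K\sqrt n)\to\infty$ one has $a_n^\pm(t)=\exp(-(1+o(1))t^2/K^2)$. The upper bound follows from $|f(X)-f(0)|\le\|X\|_2$ and $\Exp\exp(\|X\|_2^2/K^2)\le2^n$. For the lower bound take $f(x)=\pm x_1$, with $X_1=t$ with probability $e^{-t^2/K^2}$ and $X_1=0$ otherwise. We do not identify the exact constant when $t\asymp K\sqrt n$.
\end{rem}

\section{Proof of Theorem~\ref{th:main}: the lower bound}\label{s:low}

For an orthant $B=H_1\times\dots\times H_n$ we write
$$\theta_i:=\mu_i(\R\setminus H_i),\qquad d_i:=\dist(X_i,H_i),\qquad d_B:=\dist(X,B)=\Big(\sum_id_i^2\Big)^{1/2}.$$
Since $\theta_i\le1/2$,
\begin{equation}\label{mass}
\exp\Big(-2\sum_i\theta_i\Big)\le\mu(B)\le\exp\Big(-\sum_i\theta_i\Big).
\end{equation}
For $S\subset\{1,\dots,n\}$, let $B_S$ be the orthant obtained by replacing $H_i$ with $\R$ for $i\notin S$. We will use the following elementary fact:
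\begin{equation}\label{groups}
\text{numbers in $[0,h]$ with sum at most $s$ split into at most $2s/h+1$ groups with sums at most $h$.}
\end{equation}
Indeed, if the groups are filled greedily, any two consecutive groups have total exceeding $h$.

The main statement of the section is the following.

\begin{prop}\label{prop:low}
Let $r\ge50$ and $t>0$. Assume that
\begin{equation}\label{hyp}
\Prob\{d_B\ge\Med d_B+t\}\le e^{-r}\quad\text{for every orthant $B$ with }\mu(B)\ge e^{-r}.
\end{equation}
Then $J(t)\le2e^{-r}$ and $\sum_i\Lambda_i(r,65t)\le r$.
\end{prop}

This gives the first inequality in Theorem~\ref{th:main}. If $\beta(t)>e^{-50}$, then $\Gamma(65t)\le1\le e^{50}\beta(t)$. Otherwise the proposition applies to every $r\ge50$ with $e^{-r}\ge\beta(t)$, and yields $\Gamma(65t)\le2\beta(t)$. The inequality $\beta\le\alpha$ is trivial.

By scaling, we take $t=1$ for the rest of the section.

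\begin{lemma}\label{lem:jump}
Let $r\ge50$ and $J(1)\le2e^{-r}$. Then every orthant with $\sum_i\theta_i\le r$ satisfies
$$\sum_i\Prob\{d_i\ge2\}\le2e^{-r}.$$
\end{lemma}

\begin{proof}
By \eqref{groups} with $h=1/2$ and the definition of $J$,
$$\sum_i\Prob\{d_i\ge1\}\le(4r+1)\cdot2e^{-r}\le1/2.$$
Hence the enlarged sets $H_i':=H_i+[-1,1]$ are admissible in the definition of $J$. Since $d_i\ge2$ exactly when $\dist(X_i,H_i')\ge1$, the sum in question is at most $J(1)$.
\end{proof}

The next lemma shows that a bound on upper tails forces the median itself to be bounded.

\begin{lemma}\label{lem:med}
Assume \eqref{hyp} with $t=1$ and $r\ge50$. Then $J(1)\le2e^{-r}$, and every orthant with $\sum_i\theta_i\le r/4$ satisfies $\Prob\{d_B\ge16\}\le e^{-r}$.
\end{lemma}

\begin{proof}
If $\sum_i\theta_i\le1/2$, then $\mu(B)\ge1/2$ and $\Med d_B=0$. The number $q:=\sum_i\Prob\{d_i\ge1\}$ is at most $1/2$, so
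$$e^{-r}\ge\Prob\{d_B\ge1\}\ge q-q^2/2\ge q/2.$$
This proves the bound on $J(1)$.

Now let $\sum_i\theta_i\le r/4$, so that $\mu(B)\ge e^{-r/2}$. Put $M:=\Med d_B$, $W:=\sum_i\min(d_i^2,4)$ and $w:=\Exp W$. We may assume $w>0$. We have $\Var W\le4w$, and $\Prob\{W\ne d_B^2\}\le2e^{-r}$ by Lemma~\ref{lem:jump}. Chebyshev's inequality gives $\Prob\{d_B^2\le w+5\sqrt w\}\ge1/2$, whence
$$M\le\sqrt w+5/2.$$

Let $\nu$ be the product measure whose $i$-th marginal has density, with respect to $\mu_i$, equal to $2$ outside $H_i$ and to $(1-2\theta_i)/(1-\theta_i)$ on $H_i$. Under $\nu$, the variable $W$ has mean $2w$ and variance at most $8w$. So the event $E:=\{W\ge2w-4\sqrt w\}$ has $\nu(E)\ge1/2$. Moreover,
$$\int\Big(\frac{d\nu}{d\mu}\Big)^2d\mu=\prod_i\Big(4\theta_i+\frac{(1-2\theta_i)^2}{1-\theta_i}\Big)=\prod_i\frac1{1-\theta_i}=\frac1{\mu(B)}.$$
By the Cauchy--Schwarz inequality, $\mu(E)\ge\mu(B)/4>e^{-r}$. Since $d_B^2\ge W$, assumption \eqref{hyp} forces
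$$2w-4\sqrt w<(M+1)^2\le(\sqrt w+7/2)^2.$$
Thus $\sqrt w<25/2$ and $M<15$. Applying \eqref{hyp} once more completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
The bound on $J$ is in Lemma~\ref{lem:med}. Put $T:=65$ and suppose that $\sum_i\Lambda_i(r,T)>r$. Then there is an orthant $B$ such that, with
$$\ell_i:=\log\Exp\exp\big(r\min(1,d_i^2/T^2)\big),$$
the numbers $\ell_i+\log\mu_i(H_i)$ have sum greater than $r$. We may assume that all of them are non-negative, replacing $H_i$ by $\R$ where necessary. Hence $\theta_i\le\ell_i$ and $\sum_i\ell_i>r$.

Since $\Prob\{d_i\ge1\}\le J(1)\le2e^{-r}$, we have $e^{\ell_i}\le e^{r/T^2}+2\le e^{r/8}$. Therefore there is a set $S$ with
$$r/8\le\sum_{i\in S}\ell_i\le r/4.$$
Lemmas~\ref{lem:jump} and~\ref{lem:med} apply to $B_S$. With $\xi_i:=\min(d_i^2,4)$ and $W:=\sum_{i\in S}\xi_i$, they give
$$\sum_{i\in S}\Prob\{d_i\ge2\}\le2e^{-r},\qquad\Prob\{W\ge256\}\le e^{-r}.$$
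Multiplying the inequalities
$$e^{\ell_i}\le\Exp e^{r\xi_i/T^2}+e^r\,\Prob\{d_i\ge2\}\le\big(1+e^r\,\Prob\{d_i\ge2\}\big)\,\Exp e^{r\xi_i/T^2},\quad i\in S,$$
we obtain
\begin{equation}\label{mgf}
e^{r/8}\le e^2\,\Exp e^{rW/T^2}.
\end{equation}

We bound the right-hand side by the stopping argument of Hoffmann-J{\o}rgensen \cite{HJ}. At the first index where the partial sum of $W$ reaches $256$, that sum is below $260$. The remaining terms are non-negative and independent of the preceding ones. Hence
$$\Prob\{W\ge260k\}\le\Prob\{W\ge256\}\,\Prob\{W\ge260(k-1)\},\quad k\ge1,$$
and so $\Prob\{W\ge260k\}\le e^{-kr}$. As $260/T^2<1/16$,
$$\Exp e^{rW/T^2}\le\sum_{k\ge0}e^{(k+1)r/16}e^{-kr}\le2e^{r/16}.$$
Together with \eqref{mgf} this gives $e^{r/16}\le2e^2$, which is false for $r\ge50$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: the upper bound}\label{s:up}

The upper bound rests on the following decomposition.

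\begin{prop}\label{prop:up}
Let $r\ge50$ and $t>0$, and assume that $\sum_i\Lambda_i(r,t)\le r$. Then there are orthants $B^+,B^-$ with $\mu(B^\pm)\ge e^{-r}$, and a random vector $Y$ with $\|X-Y\|_2\le d_{B^+}+d_{B^-}$, such that
\begin{equation}\label{concY}
\Prob\big\{|f(Y)-\Exp f(Y)|\ge4000\,vt\big\}\le2e^{-rv}\quad\text{for all }f\in\F,\ v\ge1.
\end{equation}
\end{prop}

We first deduce the remaining results from it.

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
By scaling, it suffices to show that $\alpha(8016)\le e^{50}\,\Gamma(1)$. We may assume $\Gamma(1)<e^{-50}$. Take any $r\ge50$ with $\Gamma(1)<e^{-r}$, so that $J(1)\le e^{-r}$ and $R(1)>r$. Each function $\Lambda_i(\cdot,1)$ is convex and vanishes at $0$. Hence $\sum_i\Lambda_i(r,1)\le r$, and Proposition~\ref{prop:up} applies.

Let $B$ be either of $B^\pm$. By \eqref{mass} and Lemma~\ref{lem:jump}, $\Prob\{\max_id_i\ge2\}\le2e^{-r}$. By the definition of $\Lambda_i$,
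$$\Exp\exp\Big(r\sum_i\min(1,d_i^2)\Big)\le\frac1{\mu(B)}\exp\Big(\sum_i\Lambda_i(r,1)\Big)\le e^{2r},$$
so $\Prob\{\sum_i\min(1,d_i^2)\ge3\}\le e^{-r}$. Outside these two events $d_B^2<12$. It follows that $\Prob\{\|X-Y\|_2\ge8\}\le6e^{-r}$, and \eqref{concY} gives
$$\Prob\{|f(X)-\Exp f(Y)|\ge4008\}\le8e^{-r}<1/2,\quad f\in\F.$$
In particular, every median of $f(X)$ is within $4008$ of $\Exp f(Y)$. Therefore $\alpha(8016)\le8e^{-r}$. Let $r$ increase to $\log(1/\Gamma(1))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor} and of \eqref{Jiid}]
Let $\mu(B)\ge e^{-p}$ and $M:=\Med d_B$. Since $d_B$ vanishes with probability at least $e^{-p}$, we have $M\le e\|d_B-M\|_{L_p}$. Thus $\|d_B\|_{L_p}\le(1+e)\|d_B-M\|_{L_p}$, which proves the lower estimate.

For the upper estimate, assume $\Delta_p<\infty$ and put $r:=50p$. Let $\mu(B)\ge e^{-r}$. By \eqref{mass} and \eqref{groups} with $h=p/2$, the coordinates split into at most $201$ sets $S$ with $\mu(B_S)\ge e^{-p}$. Hence $\|d_B\|_{L_p}\le201\Delta_p$. By Markov's inequality, \eqref{hyp} holds for every $t>201e^{50}\Delta_p$. Apply Proposition~\ref{prop:low}, and then Proposition~\ref{prop:up} with $65t$ in place of $t$. Integrating \eqref{concY} and using $r\ge p$, we get
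$$\|f(X)-\Exp f(Y)\|_{L_p}\le402\Delta_p+Ct$$
with a universal $C$. Let $t$ decrease to $201e^{50}\Delta_p$, and use that $\|\xi-\Med\xi\|_{L_p}\le3\|\xi-c\|_{L_p}$ for every variable $\xi$ and number $c$.

Finally, let the components be identically distributed, and let $V$ be the right-hand side of \eqref{var}. The left-hand side is equivalent to $\Delta_2^2$. If $\mu(B)\ge e^{-2}$, then $\Exp d_B^2\le V\sum_i(\theta_i+1/n)\le3V$. Conversely, let $H\in\mathcal H_1$ with $\theta:=\mu_1(\R\setminus H)>0$, and put $k:=\min(n,\lfloor1/(2\theta)\rfloor)$. The orthant $B=H^k\times\R^{n-k}$ has $\sum_i\theta_i\le1/2$, and
$$\Exp d_B^2=k\,\Exp\dist(X_1,H)^2\ge\frac{\Exp\dist(X_1,H)^2}{4(\theta+1/n)}.$$
This proves \eqref{var}. The same computation, with $\Prob\{d_i\ge t\}$ in place of $\Exp d_i^2$, proves \eqref{Jiid}.
\end{proof}

\bigskip

To prove Proposition~\ref{prop:up} we need the following published result. For a probability measure $\rho$ on $\R$, define
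$$U_\rho(x):=\inf\{y:\ \rho((-\infty,y])\ge G(x)\},\qquad G(x):=\int_{-\infty}^x\tfrac12e^{-|s|}\,ds.$$
The next statement is \cite[Theorem~1.2]{GRSST} with $t_o=1$, combined with the tensorization property \cite[Theorem~4.11]{GRST}.

\begin{theor}[\cite{GRSST,GRST}]\label{th:grsst}
Let $\varphi:[0,\infty)\to[0,\infty)$ be convex, with $\varphi(s)=s^2$ for $s\le1$, and let $b>0$. Let $\rho_1,\dots,\rho_n$ be probability measures on $\R$ with finite first moments such that
$$U_{\rho_i}(x+u)-U_{\rho_i}(x)\le b^{-1}\varphi^{-1}(u+1),\quad x\in\R,\ u>0.$$
Put $a:=b/(210\,\varphi^{-1}(3))$ and $\rho:=\rho_1\times\dots\times\rho_n$. Then for every probability measure $\nu\ll\rho$ with finite first moment,
$$\inf\ \Exp\sum_{i=1}^n\varphi\big(a\,|Z_i-\Exp[Z_i'\mid Z]|\big)\le\int\log\frac{d\nu}{d\rho}\,d\nu,$$
where the infimum is over couplings with $Z\sim\rho$ and $Z'\sim\nu$. The same holds for couplings with $Z\sim\nu$ and $Z'\sim\rho$.
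\end{theor}

\begin{lemma}\label{lem:reg}
Let $r\ge50$, and let $Y_1,\dots,Y_n$ be independent, with $m_i:=\Med Y_i$. Assume that for all $i$ and all $0<s\le1$,
\begin{equation}\label{nogap}
\begin{aligned}
\Prob\{Y_i\ge z+s\}&\le7e^{-rs^2}\,\Prob\{Y_i>z\},&&z\ge m_i,\\
\Prob\{Y_i\le z-s\}&\le7e^{-rs^2}\,\Prob\{Y_i<z\},&&z\le m_i.
\end{aligned}
\end{equation}
Then \eqref{concY} holds with $t=1$.
\end{lemma}

\begin{proof}
Let $\rho_i$ be the law of $Y_i$ and $U:=U_{\rho_i}$, so that $U(0)=m_i$. Let $0<u\le r-2$ and $s:=\sqrt{(u+2)/r}$. Then $s\le1$ and $7e^{-rs^2}<e^{-u}$.

For $x\ge0$ we have $\Prob\{Y_i>U(x)\}\le e^{-x}/2$. By \eqref{nogap}, $\Prob\{Y_i>U(x)+s\}\le e^{-x-u}/2$, so $U(x+u)\le U(x)+s$. For $x\le0$ we have $\Prob\{Y_i<U(x)\}\le e^x/2$. By \eqref{nogap}, $\Prob\{Y_i\le U(x)-s\}<e^{x-u}/2$, so $U(x-u)\ge U(x)-s$. Splitting an interval at $0$ if necessary, we get for all $x$
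$$U(x+u)-U(x)\le2\sqrt{(u+2)/r},\quad0<u\le r-2.$$
Subdividing a longer interval into pieces of length at most $r-2$ gives
$$U(x+u)-U(x)\le2\lceil u/(r-2)\rceil\le5u/r,\quad u>r-2.$$
In particular, $Y_i$ is integrable.

Let $\varphi(s):=s^2$ for $s\le\sqrt r$, and $\varphi(s):=2\sqrt r\,s-r$ for $s\ge\sqrt r$. Then $\varphi^{-1}(v)\ge\max(\sqrt v,v/(2\sqrt r))$. So Theorem~\ref{th:grsst} applies with $b=\sqrt r/10$, and $a\ge\sqrt r/4000$.

We conclude by Marton's argument \cite{Marton}. For $f\in\F$ and any integrable pair $(Z,Z')$, convexity gives
$$\Exp f(Z)-\Exp f(Z')\le\Exp\big\|Z-\Exp[Z'\mid Z]\big\|_2.$$
The function $s\mapsto\varphi(\sqrt s)$ is concave and vanishes at $0$, so $\varphi(\|z\|_2)\le\sum_i\varphi(|z_i|)$. By Jensen's inequality and both parts of Theorem~\ref{th:grsst},
$$\varphi\Big(a\Big|\int f\,d\nu-\int f\,d\rho\Big|\Big)\le\int\log\frac{d\nu}{d\rho}\,d\nu.$$
Let $A$ be either of the sets $\{\pm(f-\int f\,d\rho)\ge4000v\}$. If $\rho(A)>0$, take $\nu=\rho(\cdot\mid A)$. This yields $\log(1/\rho(A))\ge\varphi(v\sqrt r)\ge rv$.
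\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
Assume $t=1$. Fix $i$, and write $m_i:=\Med X_i$ and $\Lambda_i:=\Lambda_i(r,1)$. Call a point $z\ge m_i$ \emph{irregular} if
$$\Exp\Big[e^{r\min(1,(X_i-z)^2)}\mathbf 1_{\{X_i>z\}}\Big]>7\,\Prob\{X_i>z\}.$$
For such a point, $H:=(-\infty,z]$ belongs to $\mathcal H_i$. With $\theta:=\Prob\{X_i>z\}\le1/2$, we have
$$\Exp e^{r\min(1,\dist(X_i,H)^2)}\ge1+6\theta\ge(1-\theta)^{-2}.$$
The last inequality holds by convexity, since it is an equality at $\theta=0$ and at $\theta=1/2$. The definition of $\Lambda_i$ now gives $e^{\Lambda_i}\ge(1-\theta)^{-1}$, that is, $\mu_i((-\infty,z])\ge e^{-\Lambda_i}$.

Let $b_i\ge m_i$ be the infimum of the irregular points, with $b_i=\infty$ if there are none. By right continuity of the distribution function,
$$\mu_i((-\infty,b_i])\ge e^{-\Lambda_i}.$$
The mirror-image construction to the left of $m_i$ gives $a_i\in[-\infty,m_i]$ with $\mu_i([a_i,\infty))\ge e^{-\Lambda_i}$. Thus the orthants
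$$B^+:=\prod_i(-\infty,b_i],\qquad B^-:=\prod_i[a_i,\infty)$$
have measure at least $\exp(-\sum_i\Lambda_i)\ge e^{-r}$.

Let $Y_i$ be the point of $[a_i,b_i]$ nearest to $X_i$. Then $\|X-Y\|_2\le d_{B^+}+d_{B^-}$ and $\Med Y_i=m_i$. It remains to verify \eqref{nogap}. If $z\ge b_i$, then $\Prob\{Y_i\ge z+s\}=0$. If $m_i\le z<b_i$, then $z$ is not irregular, and Markov's inequality gives, for $0<s\le1$,
$$\Prob\{Y_i\ge z+s\}\le\Prob\{X_i\ge z+s\}\le7e^{-rs^2}\,\Prob\{X_i>z\}=7e^{-rs^2}\,\Prob\{Y_i>z\}.$$
The second line of \eqref{nogap} follows in the same way. Lemma~\ref{lem:reg} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} R.~Adamczak and D.~Kutek, \emph{On Orlicz spaces satisfying the Hoffmann-J{\o}rgensen inequality}, arXiv:2310.04163.
\bibitem{BG} S.~G.~Bobkov and F.~G\"otze, \emph{Discrete isoperimetric and Poincar\'e-type inequalities}, Probab. Theory Related Fields 114 (1999), 245--277.
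\bibitem{GRSST} N.~Gozlan, C.~Roberto, P.-M.~Samson, Y.~Shu and P.~Tetali, \emph{Characterization of a class of weak transport-entropy inequalities on the line}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018), 1667--1693; arXiv:1509.04202.
\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M.~Samson and P.~Tetali, \emph{Kantorovich duality for general transport costs and applications}, J. Funct. Anal. 273 (2017), 3327--3405.
\bibitem{HJ} J.~Hoffmann-J{\o}rgensen, \emph{Sums of independent Banach space valued random variables}, Studia Math. 52 (1974), 159--186.
\bibitem{Hu} X.~Hu, \emph{Sharp convex concentration for symmetric random tensors with subgaussian coordinates}, arXiv:2608.19832.
\bibitem{HT} H.~Huang and K.~Tikhomirov, \emph{On dimension-dependent concentration for convex Lipschitz functions in product spaces}, Electron. J. Probab. 28 (2023); arXiv:2106.06121.
\bibitem{KZ} Y.~Klochkov and N.~Zhivotovskiy, \emph{Uniform Hanson--Wright type concentration inequalities for unbounded entries via the entropy method}, Electron. J. Probab. 25 (2020).
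\bibitem{Lat} R.~Lata{\l}a, \emph{Estimation of moments of sums of independent real random variables}, Ann. Probab. 25 (1997), 1502--1513.
\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{Marton} K.~Marton, \emph{A measure concentration inequality for contracting Markov chains}, Geom. Funct. Anal. 6 (1996), 556--571.
\bibitem{Sambale} H.~Sambale, \emph{Some notes on concentration for $\alpha$-subexponential random variables}, arXiv:2002.10761.
\bibitem{Samson} P.-M.~Samson, \emph{Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes}, Ann. Probab. 28 (2000), 416--461.
\bibitem{Tal} M.~Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995), 73--205.
\bibitem{W} M.~J.~Wainwright, \emph{High-Dimensional Statistics}, Cambridge University Press, 2019.
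\end{thebibliography}

\end{document}
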